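\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Exactly How Well Can Block Graphons Be Estimated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A block graphon, or stochastic block model, describes a random network whose
nodes fall into $k$ hidden types. We show that, from one graph on $n$ nodes with
connection probabilities at most $\rho$, the graphon can be estimated in the
$\delta_2$ metric with minimax error
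$\Theta\big(\min\big(\rho,\ \rho\sqrt[4]{k/n}+\sqrt{\rho k^2/n^2}+\sqrt{\rho\log k/n}\big)\big)$,
for all $2\le k\le n$ and $0<\rho\le1$. This closes the gap left by the bounds of
McMillan and Smith and of Klopp, Tsybakov and Verzelen. For $k\to\infty$ we also
find the exact leading constant: the error is asymptotic to
$2\sqrt{\rho\log k/n}$ or to $\sqrt{\rho k^2/n^2}$ whenever the corresponding term
dominates the sum and is $o(\rho)$. Finally, if $k\to\infty$ and
$k^2=o(n\log k)$, then doing better than the best estimator that ignores the graph
becomes possible at the sharp threshold $\rho n=4\log_2k$, and we compute the
limiting error on both sides of it.
\end{abstract}

\maketitle

\section{Introduction}

The stochastic block model explains the edges of a network by giving each node one
of $k$ hidden types. Allowing more types makes the model more expressive, but also
harder to learn from a single observed graph. This paper is about the exact price
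of that trade-off when the number of types $k$ and the bound $\rho$ on the
connection probabilities may both vary with the number of nodes $n$.

An estimator faces three sources of error. The sampled nodes do not have exactly
the right proportions of types, there are about $k^2/2$ connection probabilities
to learn, and the types are not observed. Klopp, Tsybakov and Verzelen \cite{KTV}
gave an upper bound with one term for each source. They showed that the first two
terms are necessary, and McMillan and Smith \cite{MS} independently did so for the
second. The third term, $\sqrt{\rho\log k/n}$, was not matched in general. It is
not obvious that it should be: it pays for the $k^n$ ways of assigning types to
nodes, and a graphon estimator is never asked to output such an assignment.

We prove that the third term is necessary for all values of the parameters. We
then sharpen both the upper and the lower bounds so that they agree up to a factor
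$1+o(1)$ when the second or the third source of error dominates.

\subsection{Graphons}

\begin{mydef}[Graphons and $W$-random graphs]
A \emph{graphon} is a measurable function $W:[0,1]^2\to[0,1]$ with
$W(x,y)=W(y,x)$. It is \emph{$\rho$-bounded} if $W\le\rho$. The random graph
$G_n(W)$ on $[n]=\{1,\dots,n\}$ is obtained by drawing independent uniform points
$x_1,\dots,x_n\in[0,1]$ and then including each edge $\{i,j\}$ independently with
probability $H_{ij}=W(x_i,x_j)$.
\end{mydef}

Replacing $W$ by a rearrangement $W_\phi(x,y)=W(\phi(x),\phi(y))$, where $\phi$ is
a measure-preserving bijection of $[0,1]$, does not change the law of $G_n(W)$.
Error is therefore measured by the pseudometric
\[
\delta_2(W,W')=\inf_\phi\|W_\phi-W'\|_2 .
\]
Allowing non-invertible $\phi$ gives the same infimum; see \cite{Lov}.

\begin{mydef}[Block graphons]
A graphon has \emph{$k$ blocks} if $[0,1]$ can be split into at most $k$
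measurable sets so that it is constant on the product of any two of them. For a
symmetric $k\times k$ matrix $B$, we write $W[B]$ for the graphon whose blocks are
$k$ intervals of equal length and whose values are the entries of $B$.
\end{mydef}

The \emph{label} $z_i\in[k]$ of node $i$ is the block containing $x_i$.
Logarithms are natural unless a base is shown, and $a\sim b$ means $a/b\to1$.

\subsection{Main results}

The object of study is the minimax error
\[
R=R(n,k,\rho)=\inf_{\hat W}\ \sup_W\ \E_{G\sim G_n(W)}\big[\delta_2(\hat W(G),W)\big],
\]
where $\hat W$ ranges over all maps from graphs to graphons and $W$ over all
$\rho$-bounded $k$-block graphons. The best earlier lower bound we know of is
\cite[Theorem 3]{MS}: for $2\le k\le n$ and $0<\rho\le1$,
\begin{equation}\label{eq:MS}
R=\Omega\left(\min\left(\rho,\ \rho\sqrt[4]{\frac kn}+\sqrt{\frac{\rho k^2}{n^2}}
+\sqrt{\frac{\rho\log(\min(k,\rho n+2))}{n}}\right)\right).
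\end{equation}
The term $\rho\sqrt[4]{k/n}$ here is due to \cite{KTV}. We use only the first two
terms of the sum in \eqref{eq:MS}. Our first theorem determines the rate.

\begin{thm}\label{thm:rate}
For all integers $2\le k\le n$ and all $0<\rho\le1$, with absolute implied
constants,
\[
R=\Theta\left(\min\left(\rho,\ \rho\sqrt[4]{\frac kn}+\sqrt{\frac{\rho k^2}{n^2}}
+\sqrt{\frac{\rho\log k}{n}}\right)\right).
\]
\end{thm}

The new part is the lower bound; the upper bound at this precision is in
\cite{KTV}. To state the exact asymptotics, write
$\Ent Y=\E[Y\log Y]-\E Y\log\E Y$, and for $s\ge0$ put
\[
\Phi(s)=\sup\{\Var Y:\ Y\text{ is a random variable in }[0,1],\ \Ent Y\le s\}.
\]

\begin{lem}\label{lem:phi}
The function $\Phi$ is nondecreasing and concave, $\Phi(s)\le2s$, and
$\Phi(s)\sim2s$ as $s\to0$. We have $\Phi(s)=\frac14$ if $s\ge\frac12\log2$, and
$\Phi(s)<\frac14$ otherwise. For each $s>0$ the supremum is attained by a variable
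that takes two values.
\end{lem}

The proof, which also gives a parametric formula for $\Phi$, is in
Section~\ref{sec:app}.

\begin{thm}\label{thm:exact}
Let $k=k_n\le n$ tend to infinity and let $\rho=\rho_n\in(0,1]$.
\begin{enumerate}[(a)]
\item If $k^2=o(n\log k)$ and $\rho=o(\log k/\sqrt{nk})$, then
\[
R\sim\rho\,\sqrt{\Phi\Big(\frac{2\log k}{\rho n}\Big)} .
\]
In particular, $R\sim2\sqrt{\rho\log k/n}$ if also $\rho n/\log k\to\infty$.
\item If $n\log k=o(k^2)$, $k^2/n^2=o(\rho)$ and $\rho=o((k/n)^{3/2})$, then
$R\sim\sqrt{\rho k^2/n^2}$.
\item If $\rho n\le4\log_2k$, or if $\rho=o(k^2/n^2)$, then $R\sim\rho/2$.
\end{enumerate}
\end{thm}

The hypotheses of (a) say precisely that the third term of the sum in
Theorem~\ref{thm:rate} dominates the other two. Those of (b) say that the second
term dominates and is $o(\rho)$. The constant estimator $\hat W=\rho/2$ has error
at most $\rho/2$, so in case (c) the graph is asymptotically of no help. We obtain
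the following answer to the question in the title of \cite{MS}.

\begin{cor}\label{cor:threshold}
Let $2\le k\le n$. Then $R=o(\rho)$ if and only if both $\rho n/\log k\to\infty$
and $\rho n^2/k^2\to\infty$. Moreover, if $k\to\infty$ and $k^2=o(n\log k)$, then
for every fixed $\gamma>0$,
\[
\lim\frac R\rho=\frac12\quad\text{if }\rho n\le4\log_2k,
\qquad
\limsup\frac R\rho<\frac12\quad\text{if }\rho n\ge(4+\gamma)\log_2k .
\]
\end{cor}

For example, take $k=\lceil n^{1/3}\rceil$ and $\rho=\log n/n$. The bound
\eqref{eq:MS} is of order $\rho\sqrt{\log\log n/\log n}$, which leaves room for a
consistent estimator. In fact $R\sim\rho/2$.

We do not determine the leading constant when $\rho\sqrt[4]{k/n}$ dominates, when
$k$ is bounded, or at the boundaries excluded by Theorem~\ref{thm:exact}. We make
no claim about running time.

\subsection{Techniques: Hiding a Random Block Matrix}

Let $d(x\|y)$ be the Kullback--Leibler divergence between the Bernoulli laws with
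means $x$ and $y$. For a random variable $X\in[0,1]$, let
\[
J(X)=\E\,d(X\,\|\,\E X).
\]
This is the information about $X$ carried by one coin of bias $X$. Suppose the
entries of the block matrix are independent copies of $X$. The $\binom n2$ pairs
of nodes then supply at most about $n^2J(X)/2$ units of information, while the
labels have entropy $n\log k$. Our main technical result says that, as long as the
first quantity is the smaller one, no estimator does appreciably better than the
constant $\E X$.

\begin{prop}\label{prop:hide}
For all $w,\eta\in(0,1)$ there is $k_0$ such that the following holds for
$k\ge k_0$ and $n\ge k^2$. Let $X$ take two values $0\le x_-<x_+\le1$, with
$\Pr(X=x_+)=w$, and suppose that
\begin{equation}\label{eq:budget}
nJ(X)\le2(1-\eta)\log k .
\end{equation}
Then for every estimator $\hat W$ there is a $k$-block graphon $W$ with values in
$[x_-,x_+]$ such that
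\[
\Pr_{G\sim G_n(W)}\big(\delta_2(\hat W(G),W)^2\ge(1-\eta)\Var X\big)\ge1-\eta .
\]
\end{prop}

The proof has two parts. The first is geometric. Packing arguments lose a constant
factor, because they pass from pairwise distances to a radius by the triangle
inequality. We use the following estimate instead.

\begin{lem}[Small balls in $\delta_2$]\label{lem:ball}
For every $\gamma>0$ there are $c>0$ and $k_0$ such that the following holds for
$k\ge k_0$. Let $B$ be a random symmetric $k\times k$ matrix whose entries on and
above the diagonal are independent and lie in a common interval of length
$\ell>0$. Put $v=k^{-2}\sum_{a,b}\Var B_{ab}$. Then for every graphon $U$,
\[
\Pr\big(\delta_2(U,W[B])^2<v-\gamma\ell^2\big)\le e^{-ck^2}.
\]
\end{lem}

Thus an estimator that is fed an Erd\H{o}s--R\'enyi graph, independent of $B$,
succeeds with probability at most $e^{-ck^2}$. The second part transfers this
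conclusion to the true model, by bounding a truncated second moment of the
likelihood ratio. Since $e^{-ck^2}$ is so small, we do not need contiguity. A
bound of $e^{o(k^2)}$ is enough, and this slack lets us work uniformly in $n$, $k$
and $\rho$, all the way up to the threshold in \eqref{eq:budget}.

The same comparison between information and entropy gives an upper bound with
explicit constants.

\begin{prop}\label{prop:upper}
For all $2\le k\le n$ and $0<\rho\le1$,
\[
R\le\rho\sqrt{\Phi\Big(\frac{2\log k}{\rho n}\Big)}
+\sqrt{\frac{\rho k(k+1)}{n^2}}+2\rho\sqrt[4]{\frac kn}.
\]
\end{prop}

\subsection{Related work}

For estimating the matrix $H$ in normalized Frobenius norm, the minimax rate is
$\min(\rho,\sqrt{\rho k^2/n^2}+\sqrt{\rho\log k/n})$. This was proved by Gao, Lu
and Zhou \cite{GLZ} for $\rho=1$ and in \cite{KTV} in general; see also
\cite{GLMZ}. The $\log k$ term in those lower bounds comes from varying the labels
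of the nodes. That argument does not apply to $\delta_2$, which cannot see a
permutation of the nodes. Those results also leave the constants undetermined.

For estimating $W$, the lower bound of \cite{KTV} is stated for mean squared error
and has $\sqrt{\rho/n}$ as its third term. The third term of \eqref{eq:MS} has the
right order when $k$ is at most polynomial in $\rho n$. Klopp and Verzelen
\cite{KV} found the minimax rate in the cut metric, where no term
$\sqrt{\rho\log k/n}$ appears. The idea of separating random block matrices in
$\delta_2$ by Birkhoff's theorem and a union bound comes from \cite{MS}. We use it
in Lemmas~\ref{lem:ball} and~\ref{lem:matrix}.

Our second moment computation starts from that of Neeman and Netrapalli \cite{NN}
and Banks, Moore, Neeman and Netrapalli \cite{BMNN}. For a fixed number of blocks
and constant average degree, they reduce contiguity with an Erd\H{o}s--R\'enyi
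graph to an inequality between a quadratic form and a relative entropy, in the
manner of Achlioptas and Naor \cite{AN}. McMillan and Smith apply their result to
the planted partition model. A $\rho$-bounded planted partition graphon is within
$\rho/\sqrt k$ of a constant, which is why $\rho n$ enters the logarithm in
\eqref{eq:MS}. Truncating a likelihood ratio on all subsets of nodes is a device
used in submatrix and subgraph detection \cite{BI,ACV}. The form of
Proposition~\ref{prop:hide} parallels the all-or-nothing phenomenon in Gaussian
models \cite{NWZ}. Bounding a risk by the chain rule for mutual information, as we
do for Proposition~\ref{prop:upper}, follows Yang and Barron \cite{YB}.

\section{Small Balls in the $\delta_2$ Metric}

In this section we prove Lemma~\ref{lem:ball}. We need \cite[Lemma 4]{MS}, which
states that for symmetric $k\times k$ matrices $B$ and $B'$,
\begin{equation}\label{eq:birkhoff}
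\delta_2(W[B],W[B'])^2\ \ge\ \min_{\sigma,\tau}\ \frac1{k^2}\sum_{a,b}
\big(B_{\sigma(a)\tau(b)}-B'_{ab}\big)^2,
\end{equation}
where $\sigma$ and $\tau$ range separately over the permutations of $[k]$. We also
use McDiarmid's inequality: if changing the $i$th of several independent variables
changes a function by at most $c_i$, then the function exceeds (or falls below)
its mean by $t$ with probability at most $\exp(-2t^2/\sum c_i^2)$. The step from
pairs to balls is the averaging argument behind the Johnson bound in coding
theory.

\begin{proof}[Proof of Lemma \ref{lem:ball}]
The argument works for real-valued kernels, so we may rescale to $\ell=1$. Then
$v\le\frac14$. Let $B'$ be an independent copy of $B$. For fixed $\sigma,\tau$,
the average in \eqref{eq:birkhoff} has mean at least $2v$. It is a function of at
most $2k^2$ independent variables, each of which can change it by at most $2/k^2$.
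McDiarmid's inequality and a union bound give
\begin{equation}\label{eq:pair}
\Pr\big(\delta_2(W[B],W[B'])^2\le2v-\gamma\big)\le(k!)^2e^{-\gamma^2k^2/4}.
\end{equation}

Let $q$ be the probability in the lemma, and take $r=\lceil1/(2\gamma)\rceil+1$
independent copies $B^1,\dots,B^r$ of $B$. With probability $q^r$, every $W[B^i]$
has a rearrangement $F_i$ with $\|F_i-U\|_2^2<v-\gamma$. In that case
\[
\sum_{i\ne j}\|F_i-F_j\|_2^2
=2r\sum_i\|F_i-U\|_2^2-2\Big\|\sum_i(F_i-U)\Big\|_2^2<2r^2(v-\gamma),
\]
so some pair $i\ne j$ satisfies
\[
\delta_2(W[B^i],W[B^j])^2<\frac{2r}{r-1}(v-\gamma)
\le2v-2\gamma+\frac1{2(r-1)}\le2v-\gamma .
\]
By \eqref{eq:pair}, $q^r\le r^2(k!)^2e^{-\gamma^2k^2/4}$. The lemma follows with
$c=\gamma^2/(8r)$.
\end{proof}

\section{Comparison with the Erd\H{o}s--R\'enyi Model}

In this section we prove Proposition~\ref{prop:hide}. The numbers $w$ and $\eta$
are fixed. Asymptotic notation refers to $k\to\infty$ and is uniform in $n\ge k^2$
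and in $x_\pm$. Write $p=\E X$ and $\epsilon=x_+-x_-$, so that $X=p+\epsilon\xi$,
where $\xi$ equals $1-w$ with probability $w$ and $-w$ otherwise.

We cannot use a matrix with independent entries as it stands, because its unequal
row sums would show up in the degrees of the graph. So let $\Xi$ be a symmetric
$k\times k$ matrix with independent copies of $\xi$ on and above the diagonal, let
$\Pi$ be the orthogonal projection onto the vectors with sum zero, and put
\[
A=(1-k^{-1/4})\,\Pi\,\Xi\,\Pi .
\]
Define a symmetric bilinear form on $k\times k$ matrices by
\[
\Gamma(\omega,\omega')=\sum_{a,a',b,b'}\omega_{aa'}\,\omega'_{bb'}\,A_{ab}A_{a'b'} .
\]

\begin{lem}\label{lem:matrix}
There is an absolute constant $C$ such that, with probability $1-o(1)$:
\begin{enumerate}[(i)]
\item the rows of $A$ sum to zero, its entries lie in $[-w,1-w]$, and
$|A_{ab}-\Xi_{ab}|\le4k^{-1/4}$ for all $a,b$;
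\item $\|A\|_{\mathrm{op}}\le C\sqrt k$;
\item $\Gamma(\omega,\omega')\le40k^{-1/4}$ whenever $\omega,\omega'$ are
nonnegative, all their row and column sums are at most $2/k$, and $\omega$ has
zero diagonal.
\end{enumerate}
\end{lem}

\begin{proof}
By Hoeffding's inequality, with probability $1-o(1)$ all row averages of $\Xi$ are
at most $k^{-1/3}$ in absolute value. Then $\Pi\Xi\Pi$ and $\Xi$ differ by at most
$3k^{-1/3}$ in each entry, and (i) holds once
$3k^{-1/3}\le\min(w,1-w)k^{-1/4}$. Part (ii) follows from
$\|A\|_{\mathrm{op}}\le\|\Xi\|_{\mathrm{op}}$, since a symmetric matrix with
independent centered entries in $[-1,1]$ has norm at most $C\sqrt k$ with
probability at least $1-4e^{-k}$ \cite[Corollary 4.4.8]{Ver}.

For (iii), let $\sigma$ and $\tau$ be injections from subsets of $[k]$ into $[k]$,
where $\sigma$ has no fixed point. Consider
$\sum_{a,b}\Xi_{ab}\Xi_{\sigma(a)\tau(b)}$, summed over their domains. A term has
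nonzero mean only if $\{a,b\}=\{\sigma(a),\tau(b)\}$, which forces $b=\sigma(a)$.
So the sum has mean at most $k$. Each independent entry occurs in at most four
terms, and each term ranges over an interval of length at most $1$. By McDiarmid's
inequality, the sum exceeds $k+k^{7/4}$ with probability at most
$\exp(-k^{3/2}/8)$. There are at most $(k+1)^{2k}$ pairs $(\sigma,\tau)$, so with
probability $1-o(1)$ this happens for none of them. Together with (i), this gives
\[
\sum_{a,b}A_{ab}A_{\sigma(a)\tau(b)}\le k+k^{7/4}+8k^{7/4}\le10k^{7/4}
\]
for all such pairs. By the substochastic form of Birkhoff's theorem,
$\frac k2\omega$ and $\frac k2\omega'$ are convex combinations of the $0/1$
matrices of partial injections. Those that occur in $\frac k2\omega$ have no fixed
point. Bilinearity now gives (iii).
\end{proof}

The next lemma compares $\Gamma$ with relative entropy. For a probability
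distribution $\omega$ on $[k]^2$, let
$D(\omega)=\sum_{a,a'}\omega_{aa'}\log(k^2\omega_{aa'})$ be its divergence from the
uniform distribution $\mathbf u$.

\begin{lem}\label{lem:entropy}
Suppose that $A$ satisfies (i) and (ii) and that $\log k\ge4$. If $\omega$ is a
probability distribution on $[k]^2$ with all entries at most $2/k$, then
\[
\Gamma(\omega,\omega)\le\Big(\frac{16D(\omega)}{\log^2k}+8C^2k^{-1/4}\Big)D(\omega).
\]
\end{lem}

\begin{proof}
Put $f=k^2\omega$ and $\psi(x)=x\log x-x+1$, so that $f\le2k$ and
$D=D(\omega)=k^{-2}\sum\psi(f_{aa'})$. Write $\omega-\mathbf u=\alpha+\beta$,
where $\alpha$ is supported on the entries with $f_{aa'}>\sqrt k$ and $\beta$ on
the others. Since $\psi''(x)=1/x$, we have $(x-1)^2\le2K\psi(x)$ on $[0,K]$ for
every $K\ge1$. Also $\psi(x)\ge\frac14x\log k$ for $x>\sqrt k$. With $\|\cdot\|_F$
the unnormalized Frobenius norm, it follows that
\[
\|\alpha\|_F^2\le4k^{-1}D,\qquad\|\beta\|_F^2\le2k^{-3/2}D,\qquad
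\sum_{a,a'}|\alpha_{aa'}|\le\frac{4D}{\log k}.
\]
The rows of $A$ sum to zero, so
$\Gamma(\omega,\omega)=\Gamma(\alpha+\beta,\alpha+\beta)$. Since $|A_{ab}|\le1$,
we have $\Gamma(\alpha,\alpha)\le16D^2/\log^2k$. For the other terms we use
$|\Gamma(x,y)|=|\operatorname{tr}(x^{\mathsf T}AyA)|\le C^2k\|x\|_F\|y\|_F$, which
gives
\[
2\Gamma(\alpha,\beta)+\Gamma(\beta,\beta)
\le C^2k\big(2\sqrt8\,k^{-5/4}+2k^{-3/2}\big)D\le8C^2k^{-1/4}D .\qedhere
\]
\end{proof}

We will combine this with a theorem of Agrawal \cite[Theorem 1.3]{Agr}, applied to
an alphabet of size $k^2$: if $\omega$ is the empirical distribution of $n$
independent uniform points of $[k]^2$, then
\begin{equation}\label{eq:agrawal}
\E\,e^{tnD(\omega)}\le(1-t)^{-(k^2-1)}\qquad\text{for }0\le t<1 .
\end{equation}

\begin{lem}\label{lem:transfer}
Suppose that $n\ge k^2$, that \eqref{eq:budget} holds, and that $A$ is a fixed
symmetric matrix satisfying (i)--(iii). Put $B_{ab}=p+\epsilon A_{ab}$. Let $\PP$
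be the law of $G_n(W[B])$, and let $\QQ$ be the Erd\H{o}s--R\'enyi law with edge
probability $p$. Then, uniformly over such $A$ and over all sets $F$ of graphs,
\[
\PP(F)\le o(1)+e^{o(k^2)}\,\QQ(F)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $\theta=\epsilon^2/(p(1-p))$. We have $p\ge wx_+$ and $1-p\ge(1-w)(1-x_-)$.
So on $[x_-,x_+]$ the second derivative $1/(x(1-x))$ of $d(x\|p)$ is at least
$w(1-w)/(p(1-p))$. Hence $J(X)\ge\frac12w^2(1-w)^2\theta$, and \eqref{eq:budget}
gives
\begin{equation}\label{eq:theta}
n\theta\le M\log k,\qquad\text{where }M=\frac4{w^2(1-w)^2}.
\end{equation}

For $z\in[k]^n$, let $\PP_z$ be the law of the graph given the labels $z$. With
$G_{ij}$ the indicator of the edge $\{i,j\}$ and $S\subseteq[n]$, put
\[
L_{z,ij}=1+\epsilon A_{z_iz_j}\frac{G_{ij}-p}{p(1-p)},\qquad
L_{z,S}=\prod_{i<j,\ i,j\in S}L_{z,ij},\qquad L_z=L_{z,[n]}=\frac{d\PP_z}{d\QQ}.
\]
Under $\QQ$ these factors are nonnegative, have mean $1$, are independent for
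different pairs, and satisfy
\begin{equation}\label{eq:edge}
\E_\QQ[L_{z,ij}L_{z',ij}]=1+\theta A_{z_iz_j}A_{z'_iz'_j}.
\end{equation}
Call $z$ \emph{balanced} if no label occurs more than $2n/k$ times. By the
Chernoff bound, a uniform $z$ is unbalanced with probability at most
$ke^{-n/(3k)}=o(1)$.

\smallskip
\emph{Step 1: truncation.} Let $\mathcal E_z$ be the event that
\[
L_{z,S}\le k^{(1-\eta)|S|}\exp\big(n(\log k)^{3/4}\big)
\quad\text{for all }S\subseteq[n].
\]
We claim that $\PP_z(\mathcal E_z)=1-o(1)$, uniformly over balanced $z$.

The function $y\mapsto d(p+\epsilon y\|p)$ is convex on $[-w,1-w]$ and lies
between $0$ and $\theta y^2$. It is therefore bounded by its chord, which has
value $J(X)$ at $y=0$ and slope at most $\theta$ in absolute value. The vector of
label counts in $S$ has squared length at most $2n^2/k$, so (ii) gives
$|\sum_{i<j,\ i,j\in S}A_{z_iz_j}|\le Cn^2k^{-1/2}+n/2$. By \eqref{eq:budget} and
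\eqref{eq:theta}, for large $k$,
\begin{equation}\label{eq:meanlog}
\sum_{i<j,\ i,j\in S}d(B_{z_iz_j}\|p)\le\binom{|S|}2J(X)+n\le(1-\eta)|S|\log k+n .
\end{equation}
Next, for $x\ge0$ and $0<t\le\frac12$,
\[
x^{1+t}\le x+tx\log x+8t^2(x-1)^2 .
\]
Indeed, the Taylor remainder in $t$ is at most $\frac12t^2\max(x,x^{3/2})\log^2x$,
while $x^{1/2}|\log x|\le2(1-x)$ for $x\le1$ and $x^{3/4}\log x\le4(x-1)$ for
$x\ge1$. Consequently
\[
\E_{\PP_z}L_{z,ij}^t=\E_\QQ L_{z,ij}^{1+t}
\le\exp\big(t\,d(B_{z_iz_j}\|p)+8t^2\theta\big).
\]
Take $t=(\log k)^{-1/2}$ and multiply over the pairs in $S$. By \eqref{eq:theta}
and \eqref{eq:meanlog}, $\E_{\PP_z}L_{z,S}^t\le k^{t(1-\eta)|S|}e^{(4M+1)n}$.
Markov's inequality and a union bound over $S$ give
\[
\PP_z(\mathcal E_z^c)\le2^n\exp\big((4M+1)n-n(\log k)^{1/4}\big)=o(1),
\]
which proves the claim.

Let $\tilde L=k^{-n}\sum_{z\text{ balanced}}L_z\one_{\mathcal E_z}$. By the claim
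and the Cauchy--Schwarz inequality,
\[
\PP(F)\le o(1)+\E_\QQ[\tilde L\one_F]
\le o(1)+\big(\E_\QQ\tilde L^2\big)^{1/2}\QQ(F)^{1/2}.
\]
It remains to prove that $\E_\QQ\tilde L^2\le e^{o(k^2)}$. We have
$\E_\QQ\tilde L^2=\E\,K(z,z')$, where $z,z'$ are independent and uniform,
\[
K(z,z')=\E_\QQ[L_zL_{z'}\one_{\mathcal E_z}\one_{\mathcal E_{z'}}]
\]
if both are balanced, and $K(z,z')=0$ otherwise. Let $\omega$ be the empirical
distribution of the $n$ pairs $(z_i,z'_i)$. For balanced $z,z'$, its row and
column sums are at most $2/k$. Fix $0<\kappa<1/(9M)$.

\smallskip
\emph{Step 2: balanced pairs with $D(\omega)\le\kappa\log k$.} Here we drop the
indicators. Since
$\sum_{i,j}A_{z_iz_j}A_{z'_iz'_j}=n^2\Gamma(\omega,\omega)$, equations
\eqref{eq:edge} and \eqref{eq:theta} and Lemma~\ref{lem:entropy} give, for large
$k$,
\[
K(z,z')\le\exp\Big(\frac\theta2\big(n^2\Gamma(\omega,\omega)+n\big)\Big)
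\le k^{M/2}\exp\big(9M\kappa\,nD(\omega)\big).
\]
By \eqref{eq:agrawal}, these pairs contribute at most
$k^{M/2}(1-9M\kappa)^{-k^2}$ to $\E\,K(z,z')$.

\smallskip
\emph{Step 3: balanced pairs with $D(\omega)>\kappa\log k$.} Let
$S=\{i:z_i=z'_i\}$. On $\mathcal E_z$ we replace the factor $L_{z,S}$ of $L_z$ by
its upper bound. Since $\E_\QQ L_{z',S}=1$, this leaves
\[
K(z,z')\le k^{(1-\eta)|S|}\exp\Big(n(\log k)^{3/4}
+\theta\sum_{i<j,\ \{i,j\}\not\subseteq S}A_{z_iz_j}A_{z'_iz'_j}\Big).
\]
Let $\omega^d$ and $\omega^o$ be the diagonal and off-diagonal parts of $\omega$.
By (iii), the last sum is at most
\[
\frac{n^2}2\big(\Gamma(\omega^o,\omega)+\Gamma(\omega^o,\omega^d)\big)+\frac n2
\le40n^2k^{-1/4}+\frac n2 .
\]
So \eqref{eq:theta} gives $K(z,z')\le k^{(1-\eta)|S|}e^{o(n\log k)}$. For
independent uniform $z,z'$ we have $\E\,k^{|S|}=(2-1/k)^n\le2^n$. Also, by
\eqref{eq:agrawal} with $t=\frac12$ and because $k^2\le n$,
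\[
\Pr\big(D(\omega)>\kappa\log k\big)\le2^nk^{-\kappa n/2}.
\]
By H\"older's inequality, the pairs of this step contribute at most
\[
e^{o(n\log k)}\,(2^n)^{1-\eta}\big(2^nk^{-\kappa n/2}\big)^\eta
=\exp\big(-(\eta\kappa/2-o(1))\,n\log k\big),
\]
which is at most $1$ for large $k$.

\smallskip
Steps 2 and 3 show that
$\limsup k^{-2}\log\E_\QQ\tilde L^2\le-\log(1-9M\kappa)$. Letting $\kappa\to0$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hide}]
Fix an estimator $\hat W$. For each $\Xi$, let $F_\Xi$ be the set of graphs $G$
with
\[
\delta_2\big(\hat W(G),W[p+\epsilon\Xi]\big)^2<(1-\eta/2)\Var X,
\]
where $p$ is added to every entry. Recall that $\Var X=w(1-w)\epsilon^2$. Apply
Lemma~\ref{lem:ball}, with $\gamma=\eta w(1-w)/2$, to each $U=\hat W(G)$, and
average over $G\sim\QQ$. This gives $\E_\Xi\,\QQ(F_\Xi)\le e^{-ck^2}$. By
Lemma~\ref{lem:matrix}, for large $k$ there is a $\Xi$ for which (i)--(iii) hold
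and $\QQ(F_\Xi)\le2e^{-ck^2}$.

Take $W=W[p+\epsilon A]$ for this $\Xi$. By (i), its values lie in $[x_-,x_+]$. By
Lemma~\ref{lem:transfer}, $\PP(F_\Xi)=o(1)$. For $G\notin F_\Xi$ and large $k$,
(i) also gives
\[
\delta_2(\hat W(G),W)\ge\sqrt{(1-\eta/2)\Var X}-4\epsilon k^{-1/4}
\ge\sqrt{(1-\eta)\Var X}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}

The quantities $\Var X$, $\Ent X$ and $J(X)$ all have the form $\E g(X)-g(\E X)$,
with $g''(x)$ equal to $2$, $1/x$ and $1/(x(1-x))$ respectively. By Jensen's
inequality, a pointwise comparison of second derivatives on an interval containing
$X$ implies the same comparison of these quantities. So for $Y\in[0,1]$,
\begin{equation}\label{eq:JEnt}
\rho\Ent Y\le J(\rho Y)\le\frac\rho{1-\rho}\Ent Y
\end{equation}
(the second inequality for $\rho<1$), and for $Y\in[y_0,1]$ with $y_0\ge0$,
\begin{equation}\label{eq:VarEnt}
2y_0\Ent Y\le\Var Y\le2\Ent Y .
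\end{equation}

We begin with the upper bound. The idea is to reveal the pairs of nodes in a
random order. The labels have entropy at most $n\log k$, so at a typical time
knowing them would help little in predicting the next pair.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $N=\binom n2$ and $s=2\log k/(\rho n)$. First consider estimating the numbers
$H_{ij}=B_{z_iz_j}$, $i<j$, under the loss
$N^{-1}\sum_{i<j}(\hat H_{ij}-H_{ij})^2$. Here $z\in[k]^n$ and the symmetric
matrix $B\in[0,\rho]^{k\times k}$ are unknown parameters. The estimators with
values in $[0,\rho]$ form a compact convex set, on which the risk is continuous
and convex. By the minimax theorem, the minimax risk is the supremum of the Bayes
risks of finitely supported priors on $(z,B)$. Fix such a prior and let $r$ be its
Bayes risk.

Let $e_1,\dots,e_N$ be an independent uniformly random ordering of the pairs. Let
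$\mathcal F_t$ be generated by the ordering and by $G_{e_1},\dots,G_{e_{t-1}}$.
Put
\[
X_t=\E[H_{e_t}\mid\mathcal F_t,z],\qquad Y_t=\E[H_{e_t}\mid\mathcal F_t],\qquad
i_t=\E\,d(X_t\|Y_t).
\]
The pair $e_t$ is uniform, and $Y_t$ depends only on the graph and the ordering.
So for every $t$,
\begin{equation}\label{eq:split}
r\le\E(H_{e_t}-Y_t)^2=\E(H_{e_t}-X_t)^2+\E\Var(X_t\mid\mathcal F_t).
\end{equation}

For the first term, call $\{z_i,z_j\}$ the type of the pair $\{i,j\}$. Let $T$ be
the number of pairs before $e_t$ that have its type, and let $Z$ be the number of
those that are edges. Given $z$, $B$ and the ordering, $Z$ is binomial with
parameters $T$ and $q=H_{e_t}$. So $Z/(T+1)$ estimates $q$ with mean squared error
\[
\frac{Tq(1-q)+q^2}{(T+1)^2}\le\frac\rho{T+1}.
\]
Given $z$ and the set $\{e_1,\dots,e_t\}$, the mean of $1/(T+1)$ is the number of
types in that set divided by $t$. Since $X_t$ is the best predictor based on
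$(\mathcal F_t,z)$, we conclude that
$\E(H_{e_t}-X_t)^2\le\rho k(k+1)/(2t)$.

For the second term, apply the definition of $\Phi$ and \eqref{eq:JEnt} to the
conditional law of $X_t/\rho$ given $\mathcal F_t$, and then use the concavity of
$\Phi$. This gives $\E\Var(X_t\mid\mathcal F_t)\le\rho^2\Phi(i_t/\rho)$.

Now $i_t$ is the conditional mutual information of $z$ and $G_{e_t}$ given
$\mathcal F_t$. By the chain rule, $\sum_ti_t\le n\log k$. For $u\in(0,1)$ there
are at least $(1-u)N$ indices $t>uN$, so one of them has
$i_t\le n\log k/((1-u)N)$. Use this $t$ in \eqref{eq:split}. Since
$\Phi(cs)\le c\,\Phi(s)$ for $c\ge1$, we get
\[
\frac{n-1}n\,r\le\frac1u\cdot\frac{\rho k(k+1)}{n^2}+\frac1{1-u}\cdot\rho^2\Phi(s).
\]
Optimizing over $u$ shows that there is an estimator $\hat H$ such that, for all
$z$ and $B$,
\begin{equation}\label{eq:matrix}
\Big(\E\,\frac1{n^2}\sum_{i\ne j}(\hat H_{ij}-H_{ij})^2\Big)^{1/2}
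\le\sqrt{\frac{\rho k(k+1)}{n^2}}+\rho\sqrt{\Phi(s)} .
\end{equation}

We pass to graphons as in \cite{KTV}. Put $\hat H_{ii}=0$, $H_{ii}=B_{z_iz_i}$ and
$\hat W=W[\hat H]$. The diagonal adds at most $\rho/\sqrt n\le\rho\sqrt[4]{k/n}$
to $\|W[\hat H]-W[H]\|_2$. Let $\pi$ be the vector of block sizes of $W$ and
$\hat\pi$ the vector of label frequencies. The blocks of $W[H]$ and $W$ can be
aligned outside a subset of $[0,1]$ of measure $\frac12\|\hat\pi-\pi\|_1$. Hence
\[
\E\,\delta_2(W[H],W)^2\le\rho^2\,\E\|\hat\pi-\pi\|_1
\le\rho^2\sum_a\sqrt{\pi_a/n}\le\rho^2\sqrt{k/n}.
\]
The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The upper bound follows from Proposition~\ref{prop:upper}, $\Phi(s)\le2s$ and
$R\le\rho/2$. In view of the first two terms in \eqref{eq:MS}, it remains to prove
that
\begin{equation}\label{eq:new}
R=\Omega\big(\min\big(\rho,\sqrt{\rho\log k/n}\big)\big).
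\end{equation}
Let $k_0\ge2$ be given by Proposition~\ref{prop:hide} for $w=\eta=\frac12$. Put
$k'=\lfloor\sqrt k\rfloor$, so that $n\ge k'^2$.

Suppose that $k'\ge k_0$. Let $h=\frac12\min(\rho,\sqrt{\rho\log k'/n})$ and let
$X$ be uniform on $\{\rho/2-h,\rho/2+h\}$. With $p=\rho/2$ we have
$J(X)\le h^2/(p(1-p))\le4h^2/\rho\le(\log k')/n$. So Proposition~\ref{prop:hide}
applies with $k'$ blocks and gives $R\ge h/(2\sqrt2)$. This proves \eqref{eq:new}.

If $k'<k_0$, then $k$ is bounded and a standard two-point argument suffices. Let
$h=\frac14\min(\rho,\sqrt{\rho/n})$. Compare the constant graphon $p=\rho/2$ with
the graphon that has two equal blocks, value $p+h$ within blocks and value $p-h$
between them. They are at distance $h$. Here $\theta=h^2/(p(1-p))\le1/(4n)$. As in
\eqref{eq:edge}, with independent uniform signs $\zeta_i$, the likelihood ratio
has second moment
\[
\E\prod_{i<j}(1+\theta\zeta_i\zeta_j)
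\le\E\exp\Big(\frac\theta2\Big(\sum_i\zeta_i\Big)^2\Big)\le(1-n\theta)^{-1/2}<2 .
\]
So the two laws are within $\frac12$ in total variation, and $R\ge h/4$.
\end{proof}

For the second term of the rate, we may give the labels to the estimator and apply
Lemma~\ref{lem:ball} to the posterior distribution.

\begin{lem}\label{lem:known}
Let $\nu$ be a distribution on an interval of length $\ell>0$ contained in
$[0,\rho]$. Let $m(N)$ be the least mean squared error for estimating a variable
$X$ with law $\nu$ from $N$ independent coins of bias $X$. Suppose that
$m(N)\ge g(N)$ for all integers $N\ge0$, where $g$ is convex and nonincreasing on
$[0,\infty)$. Then
\[
R^2\ge g(n^2/k^2)-o(1)\,\ell^2,
\]
where the $o(1)$ term depends only on $k$ and vanishes as $k\to\infty$.
\end{lem}

\begin{proof}
Draw the entries of a symmetric matrix $B$ independently from $\nu$, and let $G$
be sampled from $W[B]$ with labels $z$. Given $(z,G)$, the entries on and above
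the diagonal are still independent. Put
$v=k^{-2}\sum_{a,b}\Var(B_{ab}\mid z,G)$. Let $N_{ab}$ be the number of pairs of
nodes of type $\{a,b\}$. Since $\sum_{a,b}N_{ab}\le n^2$, Jensen's inequality
gives
\[
\E[v\mid z]=k^{-2}\sum_{a,b}m(N_{ab})\ge g(n^2/k^2).
\]
Given $z$, the posterior variances for $a\le b$ are independent and lie in
$[0,\ell^2]$, so $\Var(v\mid z)=O(\ell^4/k^2)$. Fix $\gamma>0$. By Chebyshev's
inequality, and by Lemma~\ref{lem:ball} applied conditionally on $(z,G)$, every
estimator satisfies
\[
\delta_2(\hat W(G),W[B])^2\ge v-\gamma\ell^2\ge g(n^2/k^2)-2\gamma\ell^2
\]
with probability $1-o(1)$. The lemma follows, because $g\le m(0)\le\ell^2$ and
$\gamma$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $s=2\log k/(\rho n)$. We first show that
\begin{equation}\label{eq:lowerphi}
R\ge(1-o(1))\,\rho\sqrt{\Phi(s)}\qquad
\text{whenever $k\to\infty$, $\rho\to0$ and $k^2=O(n\log k)$.}
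\end{equation}
Let $k'=\min(k,\lfloor\sqrt n\rfloor)$. Then $n\ge k'^2$ and $\log k'\sim\log k$.
By passing to subsequences, we may assume that $s\to s_*\in[0,\infty]$. Fix
$\eta\in(0,\frac12)$.

If $s_*>0$, let $Y$ be a fixed two-valued variable that attains
$\Phi((1-2\eta)\min(s_*,1))$. If $s_*=0$, let $Y$ be uniform on $\{1-2h,1\}$,
where $h^2=2(1-2\eta)s$. By Lemma~\ref{lem:phi} and \eqref{eq:VarEnt}, in both
cases
\[
\Ent Y\le(1-2\eta+o(1))\,s,\qquad\Var Y\ge(1-2\eta-o(1))\,\Phi(s),
\]
and the probability $w$ of the larger value does not depend on $n$. By
\eqref{eq:JEnt}, for large $n$,
\[
nJ(\rho Y)\le2(1-2\eta+o(1))\log k\le2(1-\eta)\log k' .
\]
Proposition~\ref{prop:hide}, applied to $X=\rho Y$ with $k'$ blocks, gives
$R\ge(1-\eta)^{3/2}\rho\sqrt{\Var Y}$. Letting $\eta\to0$ proves
\eqref{eq:lowerphi}.

\smallskip
(a) The hypotheses imply $\rho\to0$, so \eqref{eq:lowerphi} gives the lower bound.
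If $s\ge\frac12\log2$, then $R\le\rho/2=\rho\sqrt{\Phi(s)}$. Otherwise concavity
gives $\Phi(s)\ge s/2$, that is, $\rho^2\Phi(s)\ge\rho\log k/n$. The hypotheses
then make the last two terms in Proposition~\ref{prop:upper} negligible compared
with the first.

\smallskip
(b) Put $\sigma=\sqrt{\rho k^2/n^2}$. By the hypotheses,
Proposition~\ref{prop:upper} gives $R\le(1+o(1))\sigma$, and we have $\rho\to0$
and $\sigma=o(\rho)$. Fix $K>0$ and put $\ell=K\sigma$. Let $\nu$ have density
$\frac2\ell\sin^2(\pi(\rho-x)/\ell)$ on $[\rho-\ell,\rho]$. Its Fisher information
is $4\pi^2/\ell^2$. On this interval, a coin of bias $x$ has Fisher information
$1/(x(1-x))\le1/\rho'$, where $\rho'=(\rho-\ell)(1-\rho)\sim\rho$. The van Trees
inequality \cite{GL} bounds the Bayes risk from below by the reciprocal of the sum
of the prior's information and the mean information of the sample. Thus
$m(N)\ge(N/\rho'+4\pi^2/\ell^2)^{-1}$, and Lemma~\ref{lem:known} gives
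\[
R^2\ge\frac{(1-o(1))\,\sigma^2}{1+4\pi^2/K^2}-o(1)K^2\sigma^2 .
\]
Let $n\to\infty$ and then $K\to\infty$.

\smallskip
(c) Only the lower bound needs proof. Suppose first that $\rho=o(k^2/n^2)$, and
let $\nu$ be uniform on $\{0,\rho\}$. The outcome in which all $N$ coins fail has
probability at least $(1-\rho)^N$ under both values of the bias. Hence
$m(N)\ge\frac14\rho^2(1-\rho)^N\ge\frac14\rho^2(1-\rho N)$, and
Lemma~\ref{lem:known} gives $R\ge(\frac12-o(1))\rho$.

Now suppose that $\rho n\le4\log_2k$. Then $\rho\to0$ and $s\ge\frac12\log2$.
Along a subsequence on which $k^2/(n\log k)$ is bounded, \eqref{eq:lowerphi} gives
the claim. Along one on which it tends to infinity, we have $\rho=o(k^2/n^2)$,
which is the case just treated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
The first statement follows from Theorem~\ref{thm:rate}, since
$\rho n^2/k^2\to\infty$ forces $k/n\to0$. The limit $\frac12$ is
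Theorem~\ref{thm:exact}(c). If $\rho n\ge(4+\gamma)\log_2k$ and $k^2=o(n\log k)$,
then Proposition~\ref{prop:upper} gives
$R/\rho\le\Phi(2\log2/(4+\gamma))^{1/2}+o(1)$. By Lemma~\ref{lem:phi}, the first
term is less than $\frac12$.
\end{proof}

The proofs have two further consequences. First, the asymptotics in
Theorem~\ref{thm:exact}(a) and (b) also hold for the minimax value of the left
side of \eqref{eq:matrix}, which is the matrix estimation problem of
\cite{GLZ,KTV}. The upper bound comes from \eqref{eq:matrix} and the constant
estimator. The lower bound holds because passing from $H$ to $W$ costs at most
$2\rho\sqrt[4]{k/n}$, which is negligible in both cases. Second, \eqref{eq:new}
holds for every metric $\delta_p$ with $p\ge1$, defined using the $L_p$ norm.
Indeed, the graphons used to prove it take values in an interval of length $2h$.
Truncating an estimator to that interval cannot increase its error, and after
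truncation $\delta_p\ge\delta_1\ge\delta_2^2/(2h)$.

\section{Appendix}\label{sec:app}

Here we solve the variational problem that defines $\Phi$.

\begin{proof}[Proof of Lemma \ref{lem:phi}]
Clearly $\Phi$ is nondecreasing and at most $\frac14$. The uniform variable on
$\{0,1\}$ has variance $\frac14$ and $\Ent Y=\frac12\log2$, so $\Phi(s)=\frac14$
for $s\ge\frac12\log2$. The bound $\Phi(s)\le2s$ follows from \eqref{eq:VarEnt}.
Applying \eqref{eq:VarEnt} to the uniform variable on $\{1-2h,1\}$ with $h\to0$
gives $\Phi(s)\sim2s$.

For $a\in(0,1)$, define
\[
\lambda=\frac{(1-a)^2}{a-1-\log a},\qquad
q(x)=\lambda\Big(x\log\frac xa-x+a\Big)-(x-a)^2 .
\]
Since $a-1-\log a=\int_a^1\frac{1-x}x\,dx$, we have $a<\lambda/2<1$. Also
$q(a)=q'(a)=q(1)=0$ and $q''(x)=\lambda/x-2$. So $q$ is strictly convex on
$[0,\lambda/2]$ and strictly concave on $[\lambda/2,1]$, and it follows that
$q\ge0$ on $[0,1]$. The function $q'$ is strictly concave, so it has exactly one
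zero $m\in(a,1)$. This zero solves
\[
\lambda\log(m/a)=2(m-a),
\]
and it is the unique maximizer of $q$ on $[a,1]$. Let $Y_a$ be the variable with
values in $\{a,1\}$ and mean $m$.

We claim that every $Y\in[0,1]$ satisfies
\[
\Var Y-\lambda\Ent Y=q(\E Y)-\E q(Y)\le q(m).
\]
If $\E Y\ge a$, this holds because $q\ge0$. If $\E Y<a$, apply Jensen's inequality
to the convex function $q\one_{[0,a]}\le q$ to get $\E q(Y)\ge q(\E Y)$. Equality
holds in the claim for $Y=Y_a$. Writing $s(a)=\Ent Y_a$, we conclude that
\[
s(a)=\frac{1-m}{1-a}\,a\log a-m\log m,\qquad
\Phi(s(a))=\Var Y_a=(1-m)(m-a)<\tfrac14,
\]
and that $\Phi(s)\le\Phi(s(a))+\lambda(s-s(a))$ for all $s\ge0$.

Being a unique maximizer, $m$ depends continuously on $a$. As $a\to1$ we have
$s(a)\to0$. As $a\to0$ we have $\lambda\log(1/a)\to1$, so $q(x)\to x-x^2$
uniformly, $m\to\frac12$ and $s(a)\to\frac12\log2$. Thus every
$s\in(0,\frac12\log2)$ equals $s(a)$ for some $a$. At such a point $\Phi$ is less
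than $\frac14$, is attained by a two-valued variable, and has a supporting line
from above. The lines $2s$ and $\frac14$ support $\Phi$ at the remaining points,
so $\Phi$ is concave.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} D.~Achlioptas and A.~Naor.
The two possible values of the chromatic number of a random graph.
\emph{Ann. of Math.} 162 (2005).

\bibitem{Agr} R.~Agrawal.
Finite-sample concentration of the multinomial in relative entropy.
\emph{IEEE Trans. Inform. Theory} 66 (2020). arXiv:1904.02291.

\bibitem{ACV} E.~Arias-Castro and N.~Verzelen.
Community detection in dense random networks.
\emph{Ann. Statist.} 42 (2014).

\bibitem{BMNN} J.~Banks, C.~Moore, J.~Neeman and P.~Netrapalli.
Information-theoretic thresholds for community detection in sparse networks.
\emph{COLT} 2016. arXiv:1607.01760.

\bibitem{BI} C.~Butucea and Yu.~I. Ingster.
Detection of a sparse submatrix of a high-dimensional noisy matrix.
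\emph{Bernoulli} 19 (2013).

\bibitem{GLMZ} C.~Gao, Y.~Lu, Z.~Ma and H.~H. Zhou.
Optimal estimation and completion of matrices with biclustering structures.
\emph{J. Mach. Learn. Res.} 17 (2016). arXiv:1512.00150.

\bibitem{GLZ} C.~Gao, Y.~Lu and H.~H. Zhou.
Rate-optimal graphon estimation.
\emph{Ann. Statist.} 43 (2015). arXiv:1410.5837.

\bibitem{GL} R.~D. Gill and B.~Y. Levit.
Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound.
\emph{Bernoulli} 1 (1995).

\bibitem{KTV} O.~Klopp, A.~B. Tsybakov and N.~Verzelen.
Oracle inequalities for network models and sparse graphon estimation.
\emph{Ann. Statist.} 45 (2017). arXiv:1507.04118.

\bibitem{KV} O.~Klopp and N.~Verzelen.
Optimal graphon estimation in cut distance.
\emph{Probab. Theory Related Fields} 174 (2019). arXiv:1703.05101.

\bibitem{Lov} L.~Lov\'asz.
\emph{Large Networks and Graph Limits}.
American Mathematical Society, 2012.

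\bibitem{MS} A.~McMillan and A.~Smith.
When is nontrivial estimation possible for graphons and stochastic block models?
arXiv:1604.01871, 2016.

\bibitem{NN} J.~Neeman and P.~Netrapalli.
Non-reconstructability in the stochastic block model.
arXiv:1404.6304, 2014.

\bibitem{NWZ} J.~Niles-Weed and I.~Zadik.
The all-or-nothing phenomenon in sparse tensor PCA.
\emph{NeurIPS} 2020.

\bibitem{Ver} R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem{YB} Y.~Yang and A.~Barron.
Information-theoretic determination of minimax rates of convergence.
\emph{Ann. Statist.} 27 (1999).

\end{thebibliography}

\end{document}
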